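\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ae}{{\mathbb A}}
\newcommand{\Fe}{{\mathbb F}}
\newcommand{\Pe}{{\mathbb P}}
\newcommand{\Qe}{{\mathbb Q}}
\newcommand{\Ze}{{\mathbb Z}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Newton polygons of $p$-covers via the Cartier operator]
{Newton polygons of totally ramified $p$-covers via the Cartier operator}
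\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T23, 11G20, 14F30}

\begin{abstract}
In this paper we give a short proof of a theorem of Li and Zhu. For a
rational function over $\Qbar$ with $\ell$ given poles of given
orders, and with coefficients outside a hypersurface defined over
$\Qe$, the Newton polygon of its exponential sums at $p$ tends to the
Hodge polygon as $p$ tends to infinity. We read the polygon off the
Cartier operator on the regular differentials of the associated
Artin--Schreier curve. All matrices in the proof are finite, and the
only determinant that has to be evaluated is a Vandermonde
determinant.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Newton polygons, at large primes $p$, of the
exponential sums of a fixed rational function in one variable. We
compute them in characteristic $p$ by means of the Cartier operator.

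Fix distinct points $P_1=\infty,P_2,\ldots,P_\ell$ of $\Pe^1(\Qbar)$
and positive integers $d_1,\ldots,d_\ell$ with
$d:=\sum_jd_j+\ell-2\geq1$. Put $D:=\lcm(d_j)$, $x_1:=x$, and
$x_j:=(x-P_j)^{-1}$ for $j\geq2$. Let $\Ae$ be the variety over $\Qe$
of coefficient vectors $(a_{j,i})$ of the functions
\[
f=\sum_{j=1}^{\ell}\sum_{i=1}^{d_j}a_{j,i}x_j^i,
\qquad \prod_{j=1}^\ell a_{j,d_j}\neq0 .
\]
Let $h_1\leq\cdots\leq h_d$ be the list made of $\ell-1$ zeros,
$\ell-1$ ones, and the fractions $i/d_j$ with $1\leq j\leq\ell$ and
$0<i<d_j$. The Hodge polygon $\HP(\Ae)$ is the piecewise linear
function on $[0,d]$ with value $h_1+\cdots+h_k$ at each integer $k$.
We call $k$ a \emph{vertex} if $0<k<d$ and $h_k<h_{k+1}$.

Let $f\in\Ae(\Qbar)$, and choose an embedding
$\Qbar\hookrightarrow\Qbar_p$ for each prime $p$. We call $p$
\emph{good} for $f$ if $p>\max(2,d_1,\ldots,d_\ell)$, the $a_{j,i}$
and the finite poles are $p$-adic integers, and the $a_{j,d_j}$ and
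the differences of distinct finite poles are $p$-adic units. All large
primes are good. The embedding determines a place $\cP$ of the number
field generated by the coefficients and poles of $f$. Let $\Fe_q$,
$q=p^a$, be its residue field. For good $p$ set
\[
S_n(f):=\sum_x\zeta_p^{\Tr_{\Fe_{q^n}/\Fe_p}(f(x)\bmod\cP)},
\qquad
L(f;T):=\exp\Bigl(\sum_{n\geq1}S_n(f)\frac{T^n}{n}\Bigr),
\]
where $\zeta_p$ is a primitive $p$-th root of unity and $x$ runs over
the elements of $\Fe_{q^n}$ other than the poles. By Weil, $L(f;T)$ is
a polynomial of degree $d$ over $\Ze[\zeta_p]$. We write $\NP_p(f)$
for its $q$-adic Newton polygon, viewed as a function on $[0,d]$.

Zhu \cite{Zhu:affinoid} showed that $\NP_p(f)$ never passes below
$\HP(\Ae)$. Wan conjectured that for a generic polynomial the gap
closes as $p$ grows (see \cite{Wan}), and this case $\ell=1$ was
settled in \cite{Zhu:I,Zhu:II}. The statement for every $\ell$ is due
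to Li and Zhu \cite[Theorem 1.1]{LZ}. We reprove it in the following
form.

\begin{theorem}\label{T:main}
There is a Zariski dense open subset $\cU$ of $\Ae$, defined over
$\Qe$, such that each $f\in\cU(\Qbar)$ lies in
$\cU(\overline{\Ze}_p)$ for all large $p$ and satisfies
\[
\lim_{p\to\infty}\NP_p(f)=\HP(\Ae).
\]
More precisely, there is a constant $\kappa$ independent of $f$ such
that $|\NP_p(f)-\HP(\Ae)|\leq\kappa/(p-1)$ on $[0,d]$ once $p$ exceeds
a bound depending only on $f$.
\end{theorem}

For good $p$ let $C$ be the smooth projective curve $y^p-y=f$ over
$\Fe_q$, and let $P_C(T)$ be the numerator of its zeta function.

\begin{corollary}
For $f\in\cU(\Qbar)$, the $q$-adic Newton polygon of $P_C(T)$, with
both coordinates divided by $p-1$, tends to $\HP(\Ae)$ as
$p\to\infty$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{T:main} with Lemma \ref{L:slopes} below.
\end{proof}

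The proof in \cite{LZ} uses an infinite Frobenius matrix on a Banach
module of rigid analytic functions. It starts from the trace formula
and the estimates of \cite{Zhu:affinoid}, truncates the entries in
several stages, locates a monomial that cannot cancel with the help of
\cite{Zhu:I}, and passes from $\Fe_p$ to $\Fe_q$ through Fredholm
determinants. We know of no other proof for $\ell\geq3$. The closest
later results also rest on Dwork's theory. Moore and Zhu \cite{MZ}
determine the generic polygon and its locus for two poles. Ren
\cite{Ren} proves that the generic slopes below $1$ converge for sums
on tori, which in dimension one means $\ell\leq2$. Kramer-Miller and
Upton \cite{KU} allow any number of poles, and give a local criterion
for the two polygons to touch at a fixed $p$.

Our proof uses neither these results nor the Hodge bound. It needs no
lift of Frobenius, no splitting function and no Banach space. Beyond
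textbook material on curves, we quote two classical facts that hold
for the Dieudonn\'e module of every Jacobian. The idea is that the
Dieudonn\'e module of $C$ has rank $d$ over a ring in which $p$ has
valuation $p-1$. For large $p$, a computation modulo $p$ therefore has
high precision, enough to detect the slopes below $1/2$. The
functional equation supplies the rest.

\begin{remark}
Several ingredients have appeared before.

(1) Scholten and Zhu \cite{SZ} used Verschiebung to estimate the first
slope of an Artin--Schreier curve. Bases of differentials like that of
Lemma \ref{L:basis} go back at least to Sullivan \cite{Sullivan}, and
the substitution $y=y^p-f$ is the usual way to compute the Cartier
operator on them \cite{FP,BC}. That operator is studied together with
the Galois action, and related to $L$-functions, in the work
\cite{BCKU} on $a$-numbers in towers. The use of exterior powers is
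standard for $F$-crystals \cite{Katz}.

(2) Removing the dependence on $p$ within a residue class is an idea
of \cite{Zhu:I}. The test polynomial $x^d+x$ and the Vandermonde
determinant it leads to are familiar from the case of one pole; see
\cite{Zhu:I,Zhu:A}. Our parameter $\eps$ in Section \ref{S:separate}
expresses the weight grading of \cite[Section 3.3]{LZ}, and
Proposition \ref{P:transfer} plays the part of the transformation
theorem of \cite[Section 5]{LZ}.
\end{remark}

The paper is organized as follows. Section 2 constructs a basis of the
Dieudonn\'e module from regular differentials. Section 3 computes the
Cartier matrix, compares it with a matrix in characteristic zero, and
shows that the leading minors of the latter are nonzero. Section 4
turns these minors into heights of the Newton polygon and ends with
the proof of Theorem \ref{T:main}.

\section{The Dieudonn\'e module over a cyclotomic ring}

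In this section $p$ is good, and we write $f$ and $P_j$ also for their
reductions. The cover $C\to\Pe^1$ is \'etale away from the poles.
There is one point above $P_j$. At that point $x_j$ and $y$ have poles
of orders $p$ and $d_j$, and the different has exponent
$(p-1)(d_j+1)$. The genus of $C$ is $g=(p-1)d/2$. (See
\cite[Proposition 3.7.8]{St}.)

The Cartier operator $\cC$ on rational differentials is additive and
satisfies $\cC(u^p\omega)=u\,\cC(\omega)$. For a separating variable
$z$ it sends $z^n\,dz/z$ to $z^{n/p}\,dz/z$ if $p\mid n$, and to $0$
otherwise. It commutes with pull-back to $C$, and it may be computed
term by term on Laurent expansions.

Let $W$ be the ring of Witt vectors of $\Fe_q$, with Frobenius
$\sigma$. Let $M=H^1_{\rm cris}(C/W)$ be the contravariant Dieudonn\'e
module of the Jacobian of $C$. It is free of rank $2g$ over $W$, and
it carries a $\sigma$-linear map $F$ and a $\sigma^{-1}$-linear map
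$V$ with $FV=VF=p$. The two facts we quote are these.
\begin{itemize}
\item[(A)] $\det(1-TF^a\mid M)=P_C(T)$. (Manin; see
\cite[Chapter V]{Demazure}.)
\item[(B)] There is a functorial $\Fe_q$-linear isomorphism
$VM/pM\cong H^0(C,\Omega^1)$ under which $V$ induces $\cC$. (Oda
\cite[Section 5, Corollary 5.11]{Oda}.)
\end{itemize}
We work with the $V$-stable lattice $N:=VM$. By (B) it maps onto
$H^0(C,\Omega^1)$ with kernel $pM$.

Let $\tau$ be the automorphism $y\mapsto y+1$. The endomorphism
$1+\tau+\cdots+\tau^{p-1}$ of the Jacobian is zero, since it factors
through the Jacobian of $\Pe^1$. Hence $N$ and $H^0(C,\Omega^1)$ are
modules over the discrete valuation ring $R:=W[\zeta_p]$, with
$\zeta_p$ acting as $\tau$. Extend $\sigma$ to $R$ by
$\sigma(\zeta_p)=\zeta_p$. Then $V$ is $\sigma^{-1}$-linear over $R$.
As uniformizer we take the truncation of $-\log\zeta_p$,
\[
\pi:=\sum_{i=1}^{p-2}\frac{(1-\zeta_p)^i}{i}.
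\]
It is fixed by $\sigma$, and $R/pR=\Fe_q[\pi]/(\pi^{p-1})$. On
polynomials in $y$ of degree at most $p-2$, Taylor's formula reads
$\tau=\exp(d/dy)$, with no denominator divisible by $p$. So on these
polynomials
\begin{equation}\label{E:pi}
\pi=-d/dy .
\end{equation}

\begin{lemma}\label{L:slopes}
The $R$-module $N$ is free of rank $d$. The polygon $\NP_p(f)$ equals
the $q$-adic Newton polygon of $\det_R(1-TV^a\mid N)$, and also that
of $P_C(T)$ with both coordinates divided by $p-1$. Its slopes are
symmetric under $\lambda\mapsto1-\lambda$.
\end{lemma}

\begin{proof}
The module $N$ is finitely generated and torsion free, of rank
$2g/(p-1)=d$. By the functional equation, $\alpha\mapsto q/\alpha$
permutes the reciprocal roots of $P_C$. As $V^a=qF^{-a}$, fact (A)
gives $P_C(T)=\det_W(1-TV^a\mid N)$, which is the norm from $R$ to $W$
of $\det_R(1-TV^a\mid N)$. Counting points gives
$\#C(\Fe_{q^n})=q^n+1+\sum_{c\in\Fe_p^\times}S_n(cf)$, so $P_C(T)$ is
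also the norm of $L(f;T)$. The $p-1$ conjugates of a polynomial over
$R$ have the same Newton polygon, and all the assertions follow.
\end{proof}

Let $I$ be the set of pairs $(j,i)\neq(1,0)$ with $1\leq j\leq\ell$
and $0\leq i<d_j$. List it in order of nondecreasing $i/d_j$, and so
identify it with $\{1,\ldots,d-\ell+1\}$. Then $h_\nu=i/d_j$ for
$\nu=(j,i)\in I$, while $h_\nu=1$ for the remaining $\nu\leq d$. Note
that $\#I\geq d/2$. Define
\[
c_\nu:=\lfloor ph_\nu\rfloor\quad(\nu\in I),
\qquad c_\nu:=p-1\quad(\#I<\nu\leq d).
\]
This sequence is nondecreasing. Since $p>d_j$ for all $j$, we have
$c_\nu\leq p-2$ for $\nu\in I$, and
\begin{equation}\label{E:c}
c_\nu+c_{d+1-\nu}=p-1,\qquad |c_\nu-(p-1)h_\nu|<1
\qquad(1\leq\nu\leq d).
\end{equation}
For $\nu=(j,i)\in I$ put
\[
\omega_\nu:=x_j^i\,\frac{dx_j}{x_j},
\qquad \bar e_\nu:=(\pi^{c_\nu}y^{p-2})\,\omega_\nu .
\]
On $\Pe^1$ the form $\omega_\nu$ is regular away from $P_j$, except
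for a simple pole at $P_1$ when $i=0$.

\begin{lemma}\label{L:basis}
We have $H^0(C,\Omega^1)=\bigoplus_{\nu\in I}R\bar e_\nu$, and
$R\bar e_\nu\cong R/\pi^{p-1-c_\nu}$.
\end{lemma}

\begin{proof}
By \eqref{E:pi}, $R\bar e_\nu$ has the $\Fe_q$-basis $y^m\omega_\nu$
with $0\leq m\leq p-2-c_\nu$. At the point above $P_j$, the form
$y^mx_j^i\,dx_j/x_j$ has order $(p-1-m)d_j-pi-1$. This is nonnegative
when $p-1-m>pi/d_j$, so our forms with $\nu=(j,i)$ are regular there.
The same formula with $i=0$ shows that they are regular above the
other poles, and they are clearly regular elsewhere. The $\omega_\nu$
are independent over $\Fe_q$, and $1,y,\ldots,y^{p-1}$ are independent
over $\Fe_q(x)$, so the sum is direct. By \eqref{E:c} its dimension is
$\sum_{\nu=1}^d(p-1-c_\nu)=(p-1)d/2=g$.
\end{proof}

\begin{proposition}\label{P:lift}
There is an $R$-basis $e_1,\ldots,e_d$ of $N$ such that $e_\nu$ maps
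to $\bar e_\nu$ for $\nu\in I$ and to $0$ otherwise. In this basis
\begin{equation}\label{E:V}
Ve_\nu=\pi^{c_\nu}\sum_{\mu=1}^d\beta_{\mu\nu}e_\mu
\qquad\text{with }\beta_{\mu\nu}\in R.
\end{equation}
\end{proposition}

\begin{proof}
Lift the $\bar e_\nu$ to $N$. By Lemma \ref{L:basis} the lifts are
independent modulo $\pi$, so they extend to a basis. Subtract
combinations of the lifts from the added vectors so that these map to
$0$. Now $\pi^{p-1-c_\nu}e_\nu$ lies in the kernel $pM$ for every
$\nu$. Applying $V$ gives $\pi^{p-1-c_\nu}Ve_\nu\in pN=\pi^{p-1}N$.
\end{proof}

\section{Explicit approximation of the Cartier matrix}

For a rational differential $\eta$ on $\Pe^1$, in any characteristic,
write its Laurent expansion at $P_j$ in descending powers of $x_j$ as
\[
\eta=\sum_n\,[\eta]_{j,n}\,x_j^n\,\frac{dx_j}{x_j}.
\]
We use the same notation for formal differentials at $P_j$. The
location and orders of the poles show that for $\mu,\nu\in I$ and
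$m\geq0$,
\begin{equation}\label{E:poles}
[\omega_\nu]_\mu=\begin{cases}1&\mu=\nu,\\0&\mu\neq\nu,\end{cases}
\qquad\text{and}\qquad
[f^m\omega_\nu]_{j,n}=0\quad\text{if }n\geq(m+1)d_j .
\end{equation}

\subsection{The Cartier matrix}

Let $p$ be good. For $\mu=(j,n)$ and $\nu$ in $I$ define
\[
B_{\mu\nu}(t):=\sum_{m=0}^{p-2-c_\mu}
\frac{[f^{c_\mu+m}\omega_\nu]_{j,np}}{(c_\mu+m)!}\,t^m
\ \in\Fe_q[t].
\]
Let $B'_{\mu\nu}(t)$ be obtained by taking the $p$-th root of each
coefficient.

\begin{lemma}\label{L:cartier}
For $\nu\in I$ we have
$\cC(\bar e_\nu)=\pi^{c_\nu}\sum_{\mu\in I}B'_{\mu\nu}(\pi)\,\bar e_\mu$.
\end{lemma}

\begin{proof}
Let $Q:=\pi^{c_\nu}y^{p-2}\in\Fe_p[y]$. By Taylor's formula and
\eqref{E:pi},
\[
Q(y)=Q(y^p-f)=\sum_{m=0}^{p-2}\frac{f^m}{m!}\,
\bigl((\pi^mQ)(y)\bigr)^p .
\]
Therefore
\[
\cC(\bar e_\nu)=\sum_{m=0}^{p-2}\frac{(\pi^mQ)(y)}{m!}\,
\cC(f^m\omega_\nu).
\]
This form is regular, so by Lemma \ref{L:basis} it equals
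$\sum_{\mu\in I}Q_\mu(y)\omega_\mu$ with $Q_\mu\in\Fe_q[y]$ of degree
at most $p-2$. Equate the coefficients of each power of $y$ and apply
$[\,\cdot\,]_\mu$, where $\mu=(j,n)$. Since
$[\cC\eta]_{j,n}=[\eta]_{j,np}^{1/p}$, we get from \eqref{E:poles}
\[
Q_\mu=\sum_{m=0}^{p-2}\frac{[f^m\omega_\nu]_{j,np}^{1/p}}{m!}\,\pi^mQ .
\]
The terms with $m<c_\mu$ vanish by \eqref{E:poles}, because
$c_\mu d_j\leq np$. For the other terms,
$(\pi^mQ)\,\omega_\mu=\pi^{c_\nu}\pi^{m-c_\mu}\bar e_\mu$.
\end{proof}

\subsection{A matrix in characteristic zero}

Let $K:=\Qe(P_2,\ldots,P_\ell)$, and let
$K[\Ae]=K[a_{j,i},a_{j,d_j}^{-1}]$ be the coordinate ring of $\Ae$
over $K$. With the coefficients of $f$ as variables, its expansion at
$P_j$ is
\[
f=a_{j,d_j}\,x_j^{d_j}\,u_j,
\qquad u_j\in1+x_j^{-1}K[\Ae][[x_j^{-1}]].
\]
For $\theta\in\Qe$ put
$u_j^\theta:=\sum_{w\geq0}\binom{\theta}{w}(u_j-1)^w$.

Fix a class $\rho\in(\Ze/D\Ze)^\times$. For $\mu=(j,n)\in I$ let
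$r=r_{j,n}$ be the least nonnegative residue of $n\rho$ modulo $d_j$,
and let $\theta:=-r/d_j\in(-1,0]$. For $\nu\in I$ define
\begin{equation}\label{E:Phi}
\Phi^\rho_{\mu\nu}(f;t):=\sum_{m\geq0}
\frac{[u_j^{\theta}f^m\omega_\nu]_{j,r}}
{(\theta+1)(\theta+2)\cdots(\theta+m)}\,t^m\ \in K[\Ae][[t]].
\end{equation}
No prime enters this definition.

\begin{lemma}\label{L:congruence}
Let $f\in\Ae(\Qbar)$, let $p\equiv\rho\bmod D$ be good for $f$, and
let $b$ be a positive integer with $bD<p$. Then for $\mu=(j,n)$ and
$\nu$ in $I$, the first $b$ coefficients of $\Phi^\rho_{\mu\nu}(f;t)$
are $\cP$-integral, and
\[
B_{\mu\nu}(t)\equiv\frac{a_{j,d_j}^{c_\mu}}{c_\mu!}\,
\Phi^\rho_{\mu\nu}(f;t)\mod(\cP,t^b).
\]
The factor in front is a $\cP$-adic unit that depends only on the row
$\mu$.
\end{lemma}

\begin{proof}
Write $c=c_\mu$, so that $np=cd_j+r$ and hence
$c\equiv\theta\bmod p$. Let $m<b$. As $c\leq p-p/d_j<p-b$, we have
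$c+m\leq p-2$. Since $p$ is good, the expansions of $f$, $u_j$ and
$\omega_\nu$ at $P_j$ are $\cP$-integral. From
$f^c=a_{j,d_j}^cx_j^{cd_j}u_j^c$ we see that the coefficient of $t^m$
in $B_{\mu\nu}$ is the reduction of
\[
\frac{a_{j,d_j}^{c}}{c!}\cdot
\frac{[u_j^{c}f^m\omega_\nu]_{j,r}}{(c+1)\cdots(c+m)} .
\]
The denominators are units. By \eqref{E:poles}, the term
$\binom cw(u_j-1)^w$ of $u_j^c$ contributes only if $w<(m+1)d_j$, and
the same holds for $u_j^\theta$. Such $w$ are less than $p$, so
$\binom cw\equiv\binom\theta w\bmod p$. We may therefore replace $c$
by $\theta$ in the second factor.
\end{proof}

\subsection{Separation of the poles}\label{S:separate}

For $1\leq k\leq\#I$ put
\[
\Delta_{k,\rho}(f;t):=
\det\bigl(\Phi^\rho_{\mu\nu}(f;t)\bigr)_{1\leq\mu,\nu\leq k}.
\]

\begin{proposition}\label{P:nonzero}
The series $\Delta_{k,\rho}$ is a nonzero element of $K[\Ae][[t]]$.
\end{proposition}

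\begin{proof}
Let $g_j(z):=z^{d_j}+z$ if $d_j\geq2$, and $g_j(z):=z$ if $d_j=1$. Let
$\eps$ be a variable. We show that $\Delta_{k,\rho}$ is nonzero at the
point
\[
f_\eps:=\sum_{j=1}^\ell g_j(\eps x_j)\ \in\Ae(K(\eps)).
\]

Consider the entry in row $\mu=(j,n)$ and column $\nu=(j',i)$, and
expand at $P_j$ in the variable $z:=\eps x_j$. Each
$x_{j''}$ with $j''\neq j$ is a power series over $K$ in
$1/x_j=\eps/z$. Hence $f_\eps$ and $u_j=f_\eps/z^{d_j}$ lie in
$K[\eps]((1/z))$, and $f_\eps\equiv g_j(z)\bmod\eps$. If $j'=j$, then
$\eps^i\omega_\nu=z^i\,dz/z$. If $j'\neq j$, then $\omega_\nu$ has at
most a simple pole at $P_j$, so it lies in $K[[\eps/z]]\,dz/z$. If
moreover $j\geq2$, then it is regular at $P_j$ and so divisible by
$\eps$. Finally, $\eps^{-r}[\eta]_{j,r}$ is the coefficient of
$z^r\,dz/z$ in $\eta$.

It follows that the rescaled entries
$\eps^{\,i-r_{j,n}}\Phi^\rho_{\mu\nu}(f_\eps;t)$ lie in $K[\eps][[t]]$,
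and that they vanish at $\eps=0$ when $j\geq2$ and $j'\neq j$. Group
the rows and columns by pole. At $\eps=0$ the rescaled matrix is then
block triangular, and it suffices to show that each diagonal block is
nonsingular.

The rows $n$ and columns $i$ of the $j$-th block run over one interval
$n_0,\ldots,k_j$ with $k_j<d_j$. Here $n_0=1$ if $j=1$, and $n_0=0$
otherwise. If $d_j=1$, the block is empty or is a single series with
constant term $1$. Let $d_j\geq2$. At $\eps=0$ we have
$u_j^\theta f_\eps^mz^i=z^{d_jm+i}(1+z^{1-d_j})^{\theta+m}$. So, with
$r=r_{j,n}$, the $(n,i)$ entry is
\[
\sum_{\substack{m,w\geq0\\ d_jm-(d_j-1)w=r-i}}
\binom{\theta+m}{w}\frac{t^m}{(\theta+1)\cdots(\theta+m)} .
\]
In each term $w\equiv r-i\bmod d_j$. Since $w\geq0$ and $r-i<d_j$,
this forces $w\geq r-i$. Hence $m\geq r-i$, with equality exactly when
$w=m=r-i$. The entry is therefore
\[
t^{\,r-i}\Bigl(\frac1{(r-i)!}+O(t)\Bigr),
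\]
where $1/(r-i)!$ means $0$ if $r<i$. After we take the powers of $t$
out of the rows and columns, the determinant of the block has constant
term $\det\bigl(1/(r_{j,n}-i)!\bigr)_{n,i}$.

Because $\rho$ is prime to $d_j$, the $r_{j,n}$ are distinct and at
least $n_0$. For $r\geq n_0$ we have
\[
\frac{(r-n_0)!}{(r-i)!}=(r-n_0)(r-n_0-1)\cdots(r-i+1),
\]
a monic polynomial in $r$ of degree $i-n_0$. Vandermonde's formula now
gives
\[
\det\Bigl(\frac1{(r_{j,n}-i)!}\Bigr)_{n,i}
=\frac{\prod_{n<n'}(r_{j,n'}-r_{j,n})}{\prod_n(r_{j,n}-n_0)!}\neq0 .
\qedhere
\]
\end{proof}

\section{From the Cartier matrix to the Newton polygon}

Let $p$ be good for $f$. For $0<k<d$ put
\[
\delta_k:=(p-1)\NP_p(f)(k)-(c_1+\cdots+c_k).
\]
For $k\leq\#I$ write $B^{[k]}:=(B_{\mu\nu}(t))_{1\leq\mu,\nu\leq k}$.

\begin{proposition}\label{P:transfer}
{\rm(1)} We have $\delta_k\geq0$ for $0<k<d$.

{\rm(2)} If $0<k\leq d/2$ and $b$ is a positive integer with
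$2b\leq c_{k+1}-c_k$, then
\[
\min(\delta_k,b)=\min(\ord_t\det B^{[k]},b).
\]
\end{proposition}

\begin{proof}
(1) Give $\bigwedge_R^kN$ the basis of wedge products of the $e_\nu$,
with $E:=e_1\wedge\cdots\wedge e_k$ first. Consider the semilinear
map
\[
\Psi:=\pi^{-(c_1+\cdots+c_k)}\,\textstyle\bigwedge^kV .
\]
By \eqref{E:V} its matrix has entries in $R$, and every column but the
first is divisible by $\pi^{c_{k+1}-c_k}$. The upper left entry is
$\psi:=\det(\beta_{\mu\nu})_{\mu,\nu\leq k}$. The map $\Psi^a$ is
linear, and by Lemma \ref{L:slopes} the least $\pi$-adic order of its
eigenvalues is $a\delta_k$. Hence $\delta_k\geq0$.

(2) Map \eqref{E:V} to $H^0(C,\Omega^1)$. By (B) and Lemmas
\ref{L:basis} and \ref{L:cartier}, for $\mu,\nu\leq k$ we have
\[
\pi^{c_\nu}\beta_{\mu\nu}\equiv\pi^{c_\nu}B'_{\mu\nu}(\pi)
\mod\pi^{p-1-c_\mu}.
\]
Since $k\leq d/2$, \eqref{E:c} gives
\[
p-1-c_\mu-c_\nu\geq p-1-2c_k=c_{d+1-k}-c_k\geq c_{k+1}-c_k\geq b .
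\]
So $\beta_{\mu\nu}=B'_{\mu\nu}(\pi)$ in
$R/\pi^b=\Fe_q[\pi]/(\pi^b)$. Taking $p$-th roots of coefficients does
not change orders, and therefore
\[
v:=\min(\ord_\pi\psi,b)=\min(\ord_t\det B^{[k]},b).
\]

Now replace the basis vector $E$ by $\pi^bE$. This leaves $\psi$
unchanged, multiplies the rest of the first column by $\pi^b$, and
divides the rest of the first row by $\pi^b$. As
$2b\leq c_{k+1}-c_k$, the new matrix of $\Psi$ is integral and
congruent to $\diag(\psi,0,\ldots,0)$ modulo $\pi^b$. Thus
$\pi^{-v}\Psi$ has an integral matrix, and $\delta_k\geq v$. If $v<b$,
that matrix is congruent modulo $\pi$ to $\diag(u,0,\ldots,0)$ with
$u$ a unit. The matrix of $(\pi^{-v}\Psi)^a$ then has the same shape.
Its trace is a unit, so it has a unit eigenvalue, and $\delta_k=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $k$ run over the vertices with $k\leq d/2$, and $\rho$ over
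$(\Ze/D\Ze)^\times$. By Proposition \ref{P:nonzero}, each
$\Delta_{k,\rho}$ has a lowest nonzero term
$G_{k,\rho}\,t^{v_{k,\rho}}$ with $G_{k,\rho}\in K[\Ae]$. Let
$G\in\Qe[\Ae]$ be the norm from $K$ to $\Qe$ of the product of these
finitely many $G_{k,\rho}$. Then $G\neq0$, so $\cU:=\{G\neq0\}$ is a
Zariski dense open subset of $\Ae$ defined over $\Qe$. Fix a positive
integer $b$ greater than every $v_{k,\rho}$.

Let $f\in\cU(\Qbar)$. Then $G(f)$ and all $G_{k,\rho}(f)$ are nonzero
algebraic numbers, so they are $p$-adic units once $p$ exceeds a bound
depending only on $f$. Enlarge the bound so that $p$ is good, $bD<p$,
and $2b\leq c_{k+1}-c_k$ at every vertex. The last condition can be
met because of \eqref{E:c}. In particular $f\in\cU(\overline{\Ze}_p)$.
Let $\rho$ be the class of $p$. At each vertex $k\leq d/2$, Lemma
\ref{L:congruence} gives $\ord_t\det B^{[k]}=v_{k,\rho}$, and then
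Proposition \ref{P:transfer}(2) gives $\delta_k=v_{k,\rho}<b$.

Consider the function $\Gamma:=(p-1)(\NP_p(f)-\HP(\Ae))$. The slopes
of both polygons are symmetric under $\lambda\mapsto1-\lambda$. So the
set of vertices is stable under $k\mapsto d-k$, and
$\Gamma(d-k)=\Gamma(k)$. In particular $\Gamma(0)=\Gamma(d)=0$. By
\eqref{E:c} we have $|\Gamma(k)-\delta_k|\leq d$ for $0<k<d$.
Proposition \ref{P:transfer}(1) now shows that $\Gamma\geq-d$ at all
integers, and hence on $[0,d]$. On the other hand $\Gamma\leq d+b$ at
the vertices $k\leq d/2$, and by symmetry at all vertices. The
vertices cut $[0,d]$ into intervals on which $\HP(\Ae)$ is linear and
$\Gamma$ is therefore convex. Thus $\Gamma\leq d+b$ on $[0,d]$, and
the theorem holds with $\kappa=d+b$.
\end{proof}

\begin{remark}
The proof also shows exactly which $f\in\Ae(\Qbar)$ satisfy
$\lim_p\NP_p(f)=\HP(\Ae)$. They are those with
$\Delta_{k,\rho}(f;t)\neq0$ for all vertices $k\leq d/2$ and all
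$\rho$, which is a Zariski open condition over $K$. For sufficiency,
repeat the argument with the lowest terms of the series
$\Delta_{k,\rho}(f;t)$. Conversely, suppose that
$\Delta_{k,\rho}(f;t)=0$. For large $p\equiv\rho\bmod D$, Lemma
\ref{L:congruence} and Proposition \ref{P:transfer} apply with
$b=\lfloor p/(3D)\rfloor$, since $h_{k+1}-h_k\geq1/D$. They give
$\delta_k\geq b$. There are infinitely many such primes, and along
them the gap between the two polygons at $k$ has lower limit at least
$1/(3D)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC}
{\sc Jeremy Booher; Bryden Cais:}
$a$-numbers of curves in Artin--Schreier covers.
{\it Algebra Number Theory} {\bf 14} (2020). arXiv:1807.10313.

\bibitem{BCKU}
{\sc Jeremy Booher; Bryden Cais; Joe Kramer-Miller; James Upton:}
Iwasawa theory of Frobenius-torsion class group schemes.
arXiv:2407.13966.

\bibitem{Demazure}
{\sc Michel Demazure:}
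Lectures on $p$-divisible groups.
{\it Lecture Notes in Mathematics} {\bf 302}, Springer-Verlag, 1972.

\bibitem{FP}
{\sc Shawn Farnell; Rachel Pries:}
Families of Artin--Schreier curves with Cartier--Manin matrix of
constant rank.
{\it Linear Algebra Appl.} {\bf 439} (2013). arXiv:1202.4183.

\bibitem{Katz}
{\sc Nicholas M. Katz:}
Slope filtration of $F$-crystals.
{\it Ast\'erisque} {\bf 63} (1979), 113--163.

\bibitem{KU}
{\sc Joe Kramer-Miller; James Upton:}
Newton polygons of sums on curves I: local-to-global theorems.
arXiv:2110.08656.

\bibitem{LZ}
{\sc Hanfeng Li; Hui June Zhu:}
Zeta functions of totally ramified $p$-covers of the projective line.
{\it Rend. Sem. Mat. Univ. Padova} {\bf 113} (2005), 203--225.

\bibitem{MZ}
{\sc Robert Moore; Hui June Zhu:}
A global generic locus for elementary abelian $p$-covers of $\Pe^1$
with two ramification points. arXiv:2611.02398.

\bibitem{Oda}
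{\sc Tadao Oda:}
The first de Rham cohomology group and Dieudonn\'e modules.
{\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 2} (1969), 63--135.

\bibitem{Ren}
{\sc Rufei Ren:}
Asymptotic low slopes of toric exponential sums. arXiv:2610.25789.

\bibitem{SZ}
{\sc Jasper Scholten; Hui June Zhu:}
Slope estimates of Artin--Schreier curves.
{\it Compositio Math.} {\bf 137} (2003), 275--292.

\bibitem{St}
{\sc Henning Stichtenoth:}
Algebraic function fields and codes, second edition.
{\it Graduate Texts in Mathematics} {\bf 254}, Springer-Verlag, 2009.

\bibitem{Sullivan}
{\sc Francis J. Sullivan:}
$p$-torsion in the class group of curves with too many automorphisms.
{\it Arch. Math.} {\bf 26} (1975), 253--261.

\bibitem{Wan}
{\sc Daqing Wan:}
Variation of $p$-adic Newton polygons for $L$-functions of exponential
sums. {\it Asian J. Math.} {\bf 8} (2004), 427--472.

\bibitem{Zhu:I}
{\sc Hui June Zhu:}
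$p$-adic variation of $L$ functions of one variable exponential sums, I.
{\it Amer. J. Math.} {\bf 125} (2003), 669--690.

\bibitem{Zhu:II}
{\sc Hui June Zhu:}
Asymptotic variation of $L$ functions of one-variable exponential sums.
{\it J. Reine Angew. Math.} {\bf 572} (2004), 219--233.

\bibitem{Zhu:affinoid}
{\sc Hui June Zhu:}
$L$-functions of exponential sums over one-dimensional affinoids:
Newton over Hodge.
{\it Int. Math. Res. Not.} (2004), no. 30, 1529--1550.

\bibitem{Zhu:A}
{\sc Hui June Zhu:}
Generic $A$-family of exponential sums.
{\it J. Number Theory} {\bf 143} (2014). arXiv:1308.0783.

\end{thebibliography}
\end{document}
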